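# Arthur packets of first-occurrence theta lifts: a short proof, and the remaining case

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hazeltine, Kumar and Tung counted the local Arthur packets containing the first going-up theta lift of a tempered representation of a $p$-adic symplectic group. They proved six cases and conjectured a seventh. We list all these packets by a few conditions on intervals. The conditions are necessary by a bound on Jacquet modules, and sufficient by induction using one move and its dual. All seven counts follow, as does the count for tempered representations on which the earlier proof rests.

## 1. Introduction

### 1.1. Setting

Let $F$ be a non-archimedean local field of characteristic $0$. Fix an orthogonal supercuspidal representation $\rho$ of some $\mathrm{GL}_d(F)$.

A *segment* $[B,A]$ is a pair of integers with $|B|\le A$. It stands for the summand $\rho\otimes S_a\otimes S_b$ of an Arthur parameter, where $a=A+B+1$ and $b=A-B+1$. A *row* is a triple $([B,A],l,\eta)$ with $l\in\mathbb Z$, $\max(0,-B)\le l\le b/2$ and $\eta=\pm1$. The sign is ignored when $2l=b$. A *word* is a finite list of rows in which $B$ is weakly increasing. Its *support* is its multiset of segments. Thus a word is the $\rho$-part of an extended multi-segment in the sense of Atobe [At1].

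Write $\sim$ for the equivalence generated by the basic operators of [HLL1]. Let $\Psi(W)$ be the set of supports in the equivalence class of $W$. Put $N(W)=|\Psi(W)|$ and $N(\emptyset)=1$. For symplectic and even orthogonal groups, the Arthur packets containing a given representation are indexed by the product, over $\rho$, of such sets [HLL1, HLL2].

A *tempered word* $\mathcal E$ consists of $m_c\ge 0$ copies of $([c,c],0,\eta_c)$ for each $c\ge0$. These copies form *column* $c$. For $c\geq1$, we say that *link $c$ is active* if $m_{c-1}m_c>0$ and $\eta_{c-1}\ne\eta_c$.

Put $H=-1$ if $m_0=0$. Otherwise let $H\ge0$ be maximal such that links $1,\dots,H$ are active and $m_0,\dots,m_{H-1}$ are odd. Define
$$\Theta\mathcal E=\big([-H-1,H+1],\,H+1,\,-\eta_0\big)\,\mathcal E ,$$
allowing either sign if $H=-1$. This is the word $\Theta_1(\mathcal E)$ of [HKT2].

If $\mathcal E$ is the $\chi_V$-part of a tempered representation of $\mathrm{Sp}_{2n}(F)$, then $\Theta\mathcal E$ is the corresponding part of its first lift to the going-up orthogonal tower. The other parts are only twisted. See [AG, Theorem 4.1], [BH] and [HLL2]. The problem is therefore to compute $N(\Theta\mathcal E)$.

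### 1.2. Previous results and what is new

The best previous result is the main theorem of [HKT2] (Theorems 1.4 and 4.11 there). It computes $N(\Theta\mathcal E)$ in six cases. The seventh is [HKT2, Conjecture 4.12].

That proof, the only one I know, rests on the classification and count of $\Psi(\mathcal E)$ in the companion paper [HKT1]. It introduces normal forms, checks that every basic operator preserves them, and excludes interactions between blocks by case analysis.

We use no result proved in either paper, and we never need to determine which operators apply to a word. Instead we prove the following explicit description. Say that $[B,A]$ *covers* $c\geq 0$ if $|B|\le c\le A$. Say that it *enters* $c$ if it covers $c$ and $B<c$.

**Theorem A.** Let $\mathcal E$ be a tempered word and $\psi$ a multiset of segments.

**(a)** We have $\psi\in\Psi(\mathcal E)$ if and only if the following hold for all $c\ge0$.

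- (C0) Exactly $m_c$ segments cover $c$.
- (C1) At most one segment enters $c$.
- (C2) If $c\ge1$ and link $c$ is inactive, no segment has $B<c\le A$.
- (C3) If $m_c$ is even (possibly zero), no segment has $B<c<A$.

**(b)** If $H=-1$, then $\Theta\mathcal E$ is tempered. If $H\ge 0$ and $m_H$ is odd, then $\Theta\mathcal E$ is equivalent to the tempered word obtained from $\mathcal E$ by adding a row of sign $\eta_H$ to column $H+1$ and reversing the signs of columns $0,\dots,H$.

**(c)** Suppose $H\ge0$ and $m_H$ is even. Then $\psi\in\Psi(\Theta\mathcal E)$ if and only if (C0)–(C2) hold for $c\ne H+1$, (C3) holds for $c\ne H$, exactly $m_{H+1}+1$ segments cover $H+1$, and the following hold.

- (C4) If link $H+1$ is inactive, exactly one segment enters $H+1$.
- (C5) If link $H+1$ is active, one or two segments enter $H+1$. Moreover, at most one segment has $B<H<A$, and such a segment has $A=H+1$.

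To state the counts, cut $\mathcal E$ at every inactive link, and just before the last row of every nonempty column of even multiplicity. The nonempty pieces are the *blocks* $\mathcal B_1,\dots,\mathcal B_k$.

Let $\mathcal E_{\le c}$ be the first $c+1$ columns of $\mathcal E$. Put $t_c=N(\mathcal E_{\le c})$ and $T_c=N(\Theta(\mathcal E_{\le c}))$. Let $N^+(\mathcal E)$ be the value of $N$ after shifting $\mathcal E$ one column to the right. We will see that $N^+(\mathcal E)=N(\mathcal E)$ when $m_0=0$.

**Theorem B.**

**(1) Tempered words.** We have $N(\mathcal E)=N(\mathcal B_1)\prod_{i\ge2}N^+(\mathcal B_i)$. If $\mathcal E$ is one block with columns $p,\dots,q$, then $t_{p-1}=t_p=1$ and, for $p<c\le q$,
$$t_c=\begin{cases}\kappa\, t_{c-1}&\text{if } m_{c-1}=1,\\ (\kappa+1)t_{c-1}-t_{c-2}&\text{if } m_{c-1}>1.\end{cases}\tag{1}$$
Here $\kappa=3$ if $p=0$, and $\kappa=2$ otherwise.

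**(2) Cases 1, 2, 4, 6 of [HKT2].** If $H=-1$ or $m_H$ is odd, then $\Theta\mathcal E$ is equivalent to a tempered word, so part (1) computes $N(\Theta\mathcal E)$. If $H\ge0$ and $m_H,m_{H+1}$ are both odd, then
$$N(\Theta\mathcal E)=N(\Theta\mathcal B_1)\prod_{i\ge2}N(\mathcal B_i).$$

In the remaining parts, $H\ge0$ and $m_H$ is even.

**(3) Case 5.** We have $T_H=3t_H-t_{H-1}$. If link $H+1$ is inactive and $m_{H+1}$ is even (possibly zero), then $\mathcal B_1\mathcal B_2=\mathcal E_{\le H}$ and
$$N(\Theta\mathcal E)=N(\Theta(\mathcal B_1\mathcal B_2))\prod_{i\ge3}N(\mathcal B_i).$$

**(4) Case 3.** If link $H+1$ is inactive and $m_{H+1}$ is odd, then
$$N(\Theta\mathcal E)=N(\Theta(\mathcal B_1\mathcal B_2\mathcal B_3))\prod_{i\ge4}N(\mathcal B_i).$$
For $\mathcal E=\mathcal B_1\mathcal B_2\mathcal B_3$, the following hold up to its last column: $T_{H+1}=T_H$, $T_{H+2}=4T_{H+1}$, and $T_c$ satisfies recursion (1) with $\kappa=3$ for $c\ge H+3$.

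**(5) Case 7.** Suppose link $H+1$ is active. Let $\mathcal B_i'$ be $\mathcal B_i$ without column $H$, and let $\mathcal B_2''$ be $\mathcal B_2'$ without column $H+1$. Put $n_1=N(\mathcal B_1)$, $n_2=N^+(\mathcal B_2)$, $n_i'=N(\mathcal B_i')$ and $n_2''=N(\mathcal B_2'')$. Then
$$N(\Theta\mathcal E)=(n_1n_2+D+U)\prod_{i\ge3}N(\mathcal B_i),$$
where
$$U=n_1(n_2'-n_2''),\qquad D=n_1n_2+(n_1-n_1')\cdot\begin{cases}n_2'&\text{if } m_H=2,\\ n_2&\text{if } m_H>2.\end{cases}$$

Part (1) is [HKT1, Theorems 3.6 and 3.7]. Parts (2)–(4) give the main theorem of [HKT2]. The criteria in Theorem A, part (5) of Theorem B, and the proof are new.

**Remarks on the statements in [HKT2].**

1. The definition of $H$ places no parity condition on $m_H$. This agrees with [AG] and with the examples and proofs in [HKT2], although [HKT2, Theorem 3.23] prints such a condition.
2. In Case 3, the block $\mathcal B_2$ is a single row. The "two blocks" in Case 3 of [HKT2] must be read as our $\mathcal B_1\mathcal B_2$ and $\mathcal B_3$. Otherwise its Cases 3.1–3.3 are vacuous and its product formula fails. For example, $m=(2,1,1)$, $\eta=(+,+,-)$ has count $8$, not $4$.
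3. Conjecture 4.12 has $N(\mathcal B_2)$ in place of $N^+(\mathcal B_2)$. These agree when $H\ge1$. When $H=0$ the correction is needed: $m=(2,1)$, $\eta=(+,-)$ has count $4$, not $6$.

Using Jacquet modules to constrain Arthur parameters is an idea of Mœglin and Xu [X2]. It also underlies the algorithms of [At2, HLL1]. The general results we need are stated in §4.1.

## 2. One move and its dual

Give the $i$-th row of a word the *charge*
$$\nu_i=(-1)^{b_1+\dots+b_{i-1}}\,\eta_i\,(b_i-2l_i).$$
Similar signed coordinates have been used by Bošnjak–Stadler and Atobe–Mínguez; compare the appendix of [HLL2].

The charges determine the pairs $(l_i,\eta_i)$, so we now write rows as $(B,A;\nu)$ and concatenate words in these coordinates. The constraints are $\nu\equiv b \pmod 2$ and $|\nu|\le\min(a,b)$. Write $\nu(W)$ for the total charge.

We need only the following three rules. They are the definitions of [HLL1], reproduced in [HKT2, Definitions 3.8–3.11], written in terms of charges.

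- **(R) Row exchange.** Adjacent rows with nested segments may be exchanged. The charge $\nu'$ of the inner row becomes $-\nu'$. The charge $\nu$ of the outer row becomes $\nu+2\nu'$.
- **(U) Union-intersection of type $3'$.** For $\epsilon=\pm1$, adjacent rows $(B,c-1;\epsilon(c-B))$ and $(c,c;\epsilon)$ merge into $(B,c;\epsilon(c-B+1))$.
- **(D) Duality.** The dual reverses the order of the rows, replaces each $B$ by $-B$, and keeps the charges.

The basic operator $ui$ exchanges rows until two given rows are adjacent, merges them, and exchanges back. The operator $dual\circ ui\circ dual$ is also basic.

Here is the translation. For adjacent rows, the sign $(-1)^{b_k-1}\eta_k\eta_{k+1}$ in the definitions is minus the product of the signs of their charges. In a row exchange, subcases (a), (b), (c) give the outer row a charge of absolute value $2|\nu'|-|\nu|$, $|\nu|-2|\nu'|$, $|\nu|+2|\nu'|$ respectively. Its sign changes only in (a), while the inner charge always changes sign. This is (R). Rule (U) is the case $l_k=l_{k+1}=0$ with charges of the same sign. Finally, (D) follows from $a-2(l+B)=b-2l$ and $a\equiv b\pmod 2$.

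Let $W=XrY$ be a word, where the row $r$ has maximal $A$. Call $r$

- *right $\epsilon$-open* if $\nu(r)+2\nu(Y)=\epsilon\, b(r)$;
- *left $\epsilon$-open* if $\nu(r)+2\nu(X)=\epsilon\, a(r)$.

**Lemma 1.** Let $r=(B,c-1;\nu)$ be a row of $W$ with maximal $A$. Let $W^r$ be obtained by prolonging $r$ to $(B,c;\nu+\epsilon)$. Put $s=(c,c;\epsilon)$ and $h=(-c,c;\epsilon)$.

1. If $r$ is right $\epsilon$-open, then $Ws\sim W^r$, and the prolonged row is right $\epsilon$-open.
2. If $r$ is left $\epsilon$-open, then $hW\sim W^r$, and the prolonged row is left $\epsilon$-open.
3. If $\nu(W)=\epsilon c$, then $r$ is right $\epsilon$-open if and only if it is left $\epsilon$-open. When it is, $Ws\sim hW$, and $h$ is right $\epsilon$-open in $hW$.

These equivalences preserve total charge. They remain valid with a common prefix and suffix, provided both sides are words.

*Proof.* (1) Every segment of $Y$ is contained in that of $r$. By (R), moving $r$ past $Y$ negates the charges in $Y$ and gives $r$ the charge $\nu+2\nu(Y)=\epsilon(c-B)$. Merge it with $s$ by (U) and move it back. This restores $Y$ and leaves the charge $\nu+\epsilon$. Both sides of the openness equation have increased by $\epsilon$.

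(2) Apply (1) to the dual word, using (D).

(3) The left sides of the two openness equations add up to $2\nu(W)$. The right sides add up to $\epsilon(a+b)=2\epsilon c$. So the equations are equivalent, and (1) and (2) give $Ws\sim W^r\sim hW$. Also $\epsilon+2\epsilon c=\epsilon\, b(h)$.

No other rows take part in these operations, which proves the last assertion. ∎

**The lift in charges.** In a tempered word, the charges in a nonempty column $c$ are $\epsilon_c,-\epsilon_c,\epsilon_c,\dots$ for some sign $\epsilon_c$. A link $c$ between nonempty columns is active exactly when the last charge of column $c-1$ equals $\epsilon_c$.

Let $H\ge0$. Then
$$\Theta\mathcal E=h_0\,\widetilde{\mathcal E},\qquad h_0=(-H-1,H+1;\epsilon),\qquad \epsilon=-\eta_0,$$
where $\widetilde{\mathcal E}$ is $\mathcal E$ with all charges negated. It has the same multiplicities and active links as $\mathcal E$. When discussing $\Theta\mathcal E$, we let $\epsilon_c$ refer to $\widetilde{\mathcal E}$. Thus $\epsilon_0=\dots=\epsilon_H=\epsilon$.

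*Proof of Theorem A(b).* The case $H=-1$ is clear. If $m_H$ is odd, then $\widetilde{\mathcal E}_{\le H}$ has total charge $\epsilon(H+1)$ and its last row is right $\epsilon$-open. By Lemma 1(3), we may delete $h_0$ and insert $(H+1,H+1;\epsilon)$ after column $H$.

By maximality of $H$, link $H+1$ of $\mathcal E$ is inactive. So the old column $H+1$, if nonempty, begins with charge $-\epsilon$. The result is therefore the stated tempered word. ∎

## 3. The conditions are sufficient

Define the truncation $\psi_{\le c}$ by discarding the segments with $|B|>c$ and replacing $A$ by $\min(A,c)$ in the others. To pass from $\psi_{\le c-1}$ to $\psi_{\le c}$, each segment covering $c$ contributes one of three things: a new $[c,c]$, a new $[-c,c]$, or a prolongation $[B,c-1]\to[B,c]$. The last two correspond to the segments entering $c$.

### 3.1. Sufficiency in Theorem A(a)

Assume (C0)–(C3). By induction on $c$, we use Lemma 1 to transform $\mathcal E_{\le c}$ into a word $W_c$ with support $\psi_{\le c}$. We also require the following whenever link $c+1$ is active.

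- (I1) If $[c,c]\in\psi_{\le c}$, some row with this segment is right $\epsilon_{c+1}$-open.
- (I2) If $m_c$ is odd, the row entering $c$, if there is one, is right $\epsilon_{c+1}$-open.

Take $W_0=\mathcal E_{\le0}$. Given $W_{c-1}$, append column $c$. If no segment enters $c$, this is $W_c$. Otherwise exactly one segment enters $c$ and link $c$ is active, by (C1) and (C2). Let $s$ be the first row of column $c$.

*Suppose the entering segment truncates to $[B,c]$ with $|B|<c$.* Either $B=c-1$, or $m_{c-1}$ is odd by (C3). So (I1) or (I2) gives a right $\epsilon_c$-open row with segment $[B,c-1]$. Absorb $s$ into it by Lemma 1(1).

*Suppose it truncates to $[-c,c]$.* By (C2) and (C3), links $1,\dots,c$ are active and $m_0,\dots,m_{c-1}$ are odd. Hence $\nu(W_{c-1})=\epsilon_c c$. Also (I1) or (I2) provides a right $\epsilon_c$-open row. Use Lemma 1(3) to replace $s$ by an initial row $(-c,c;\epsilon_c)$.

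In both cases, the entering row is right $\epsilon_c$-open before the other $m_c-1$ rows of column $c$ are appended. Suppose link $c+1$ is active. If $m_c$ is odd, those rows have total charge $0$ and $\epsilon_{c+1}=\epsilon_c$. This gives (I2).

Finally, whether or not a segment enters $c$, if $[c,c]\in\psi_{\le c}$ then the last row of column $c$ is untouched and is the last row of $W_c$. This gives (I1).

For large $c$ we obtain $\psi\in\Psi(\mathcal E)$. ∎

### 3.2. Sufficiency in Theorem A(c)

Run the same induction on $\widetilde{\mathcal E}$ up to column $H$, behind the prefix $h_0$. These steps use only conditions assumed in (c).

We claim that *every row of $W_H$ ending at $H$ is left $\epsilon$-open.* Write $W_H=VZ$, where $Z$ consists of the last $m_H-1$ rows of column $H$. Then $\nu(V)=\epsilon(H+1)$. The unique row of $V$ ending at $H$ is right $\epsilon$-open in $V$ by construction, hence left $\epsilon$-open by Lemma 1(3). A row of $Z$ either has charge $-\epsilon$ and is preceded by total charge $\epsilon(H+1)$, or has charge $\epsilon$ and is preceded by total charge $\epsilon H$. Both give $\epsilon(2H+1)$, proving the claim.

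Consequently $h_0$ can produce any one segment of $\psi_{\le H+1}$ entering $H+1$. We either leave $h_0$ alone or absorb it by Lemma 1(2). In both cases the resulting row $r$ is left $\epsilon$-open.

**Link $H+1$ inactive.** Produce the unique entering segment in this way, and append column $H+1$ to get $W_{H+1}$. Property (I1) holds as before. If $m_{H+1}$ is odd, then $\epsilon_{H+1}=\epsilon$ and $\nu(W_{H+1})=\epsilon(H+2)$. So $r$ is right $\epsilon$-open by Lemma 1(3), which gives (I2).

Now continue the induction of §3.1. Only the charge computation for a new segment $[-c,c]$, with $c\ge H+2$, needs rechecking. In that situation links $H+2,\dots,c$ are active and $m_{H+1},\dots,m_{c-1}$ are odd. So $\epsilon_c=\epsilon$, and every column below $c$ contributes $\epsilon$, except column $H$, which contributes $0$. Since $h_0$ contributes $\epsilon$, again $\nu(W_{c-1})=\epsilon c$.

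**Link $H+1$ active.** Now $\epsilon_{H+1}=-\epsilon$. By (C5), no new segment $[-c,c]$ with $c\ge H+2$ is needed, and only $[H,H+1]$ or $[H+1,H+1]$ can need prolonging to $H+2$. Property (I1) holds as before. So, to continue the induction, it suffices to arrange the following: if $m_{H+1}$ is odd and $[H,H+1]\in\psi_{\le H+1}$, then some row with this segment is right $(-\epsilon)$-open.

Suppose one segment enters $H+1$. Produce it from $h_0$. If it is $[H,H+1]$, do so by absorbing $h_0$ into the last row $(H,H;-\epsilon)$ of $W_H$. The resulting row has charge $0$ and is followed only by column $H+1$. For odd $m_{H+1}$ that column has total charge $-\epsilon$, so the row is right $(-\epsilon)$-open.

Suppose two segments enter $H+1$. By (C5), one of them truncates to $[H,H+1]$. Produce the other from $h_0$ without touching the last row of $W_H$. This is possible because, if it is a prolongation of $[B,H]$, then $\psi_{\le H}$ contains $[B,H]$ in addition to a copy of $[H,H]$.

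Then merge the last row of $W_H$ with the first row of column $H+1$ by (U). This gives $(H,H+1;-2\epsilon)$. For odd $m_{H+1}$ the remaining rows of that column have total charge $0$, so this row is right $(-\epsilon)$-open. ∎

## 4. The conditions are necessary

The set $\Psi(W)$ is combinatorial. It depends neither on $\rho$ nor on the group, so we may bound it using symplectic groups and the trivial character $\rho$.

Choose distinct nontrivial quadratic characters $\chi_1,\chi_2$. Adjoin to $W$ the tempered summands $\chi_1\oplus\chi_2\oplus\chi_1\chi_2$ if $\sum a_ib_i$ is even, and $\chi_1\oplus(\chi_1\otimes S_3)$ otherwise. Choose their signs to satisfy Atobe's sign condition. We obtain an extended multi-segment of a symplectic group, with associated representation $\pi(W)$.

The basic operators and their inverses preserve a nonzero $\pi(W)$ [HLL1, Theorem 1.4]. So each $\psi\in\Psi(W)$ is then the trivial-character part of a parameter whose packet contains $\pi(W)$ [At1]. We suppress the auxiliary summands.

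### 4.1. Standard facts

For a sequence of integers $w=(x_1,\dots,x_j)$, say that $\pi$ *begins with* $w$ if
$$\pi\hookrightarrow|\cdot|^{x_1}\times\dots\times|\cdot|^{x_j}\rtimes\pi'$$
for some $\pi'$. By Frobenius reciprocity, the corresponding part $\mathrm{Jac}_w\pi$ of the Jacquet module is then nonzero. Write $c^j$ for $j$ copies of $c$, and $\Delta[x,y]$ for the Steinberg subrepresentation of $|\cdot|^x\times|\cdot|^{x-1}\times\dots\times|\cdot|^y$.

In (F3)–(F5), $\tau=\pi(\mathcal T)$ for a tempered word $\mathcal T$ with multiplicities $\mu_c$.

- **(F1)** [M, Corollaire 4.2]. Parameters whose packets meet have the same restriction to the diagonal $\mathrm{SL}_2$.
- **(F2)** [Z]. We have $\Delta[x,y]\hookrightarrow|\cdot|^x\times\Delta[x-1,y]$. Steinberg representations of unlinked segments commute under $\times$.
- **(F3)** [Ar, Proposition 2.4.3]. If $\mu_c=2j$, then $\tau\hookrightarrow\Delta[c,-c]^j\rtimes\tau'$, where $\tau'$ is tempered and has column $c$ deleted.
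- **(F4)** (Jantzen; see [At3, Proposition 3.6].) If $c\ge1$ and $\mu_c>0$, then $\tau$ begins with $c^{\mu_c-1}$. If moreover link $c$ is inactive, then $\tau\hookrightarrow(|\cdot|^c)^{\mu_c}\rtimes\tau'$, where $\tau'$ is tempered and has column $c$ moved into column $c-1$.
- **(F5)** (Mœglin and Jantzen; see [AM, §5].) Inserting the row $(c-1,c;0)$ between columns $c-1$ and $c$ of $\mathcal T$ gives the Langlands subrepresentation of $\Delta[c-1,-c]\rtimes\tau$. If $\mu_c>0$, this representation begins with $c^{\mu_c-1}$. It begins with $c^{\mu_c}$ if link $c$ of $\mathcal T$ is active.

The next lemma is a variant of [X2, Proposition 8.3], proved by the same method.

**Lemma 2.** Suppose $\pi\in\Pi_\psi$ begins with $w$.

1. If $w$ is weakly increasing, has entries in $[x,y]$, and has $j$ entries equal to $y$, then at least $j$ segments of $\psi$ satisfy $x\le B\le y\le A$.
2. If $w=(c-1,c-2,\dots,-c)$ with $c\geq1$, then some segment of $\psi$ enters $c$.

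*Proof.* Let $u_\psi$ be the product of Speh representations of a general linear group attached to $\psi$. We first show that $\mathrm{Jac}_w u_\psi\ne0$.

By Fourier inversion on the component group of $\psi$, there is an element $z$ such that
$$\mathrm{Jac}_w\sum_{\pi'\in\Pi_\psi}\langle zs_\psi,\pi'\rangle\,\pi'\ne0 .$$
Let $\psi_\pm$ be the eigenspaces of an involution representing $z$. By [Ar, Theorem 2.2.1], the sum is the endoscopic transfer of a product of two stable characters. These are determined by their twisted transfers, the twisted characters of $u_{\psi_\pm}$. (The usual quadratic twist on the symplectic factor affects the parameter and the Jacquet functor alike.)

By [X1, §6], endoscopic transfer intertwines $\mathrm{Jac}_x$ with $\mathrm{Jac}_x\otimes1+1\otimes\mathrm{Jac}_x$. Twisted transfer intertwines it with the removal of $|\cdot|^x$ on the left and $|\cdot|^{-x}$ on the right. Hence $w$ is a shuffle of sequences $w_\pm$ with $\mathrm{Jac}_{w_\pm}u_{\psi_\pm}\ne0$, and so $\mathrm{Jac}_wu_\psi\neq0$.

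By the geometric lemma, $w$ is therefore a shuffle of sequences, one from the Speh representation of each segment. By [KL, Theorem 2.1], the sequence belonging to $[B,A]$ is obtained by successively removing entries of
$$\begin{pmatrix}B&B+1&\cdots&A\\ \vdots&&&\vdots\\ -A&-A+1&\cdots&-B\end{pmatrix},$$
each entry being removed only after those above it and to its left.

A weakly increasing such sequence is an initial part of the first row. This proves (1). A decreasing one is an initial part of the first column. So in (2), the segment supplying $-c$ satisfies $c-1\ge B\ge-c\ge-A$, and it enters $c$. ∎

### 4.2. Necessity in Theorem A(a)

Let $\tau=\pi(\mathcal E)$ and $\psi\in\Psi(\mathcal E)$. Put $w_c=c^{m_c}(c+1)^{m_{c+1}}\cdots$.

**(C0)** follows from (F1), since $S_a\otimes S_b$ restricts to $\bigoplus_{c=|B|}^{A}S_{2c+1}$.

**(C1).** We may assume $c\ge1$ and $m_c>0$. By (F4), $\tau$ begins with $c^{m_c-1}$. By Lemma 2(1), at least $m_c-1$ of the $m_c$ segments covering $c$ have $B=c$.

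**(C2).** Suppose link $c$ is inactive. Applying (F4) empties column $c$ and so makes link $c+1$ inactive. Repeating, we see that $\tau$ begins with $w_c$.

Apply Lemma 2(1) to the initial parts of $w_c$. For every $y\ge c$, all $m_y$ segments covering $y$ have $B\ge c$. Since $[B,A]$ covers $A$, this is (C2).

**(C3).** Let $m_c=2j$. By (F3) and (F2),
$$\tau\hookrightarrow\Delta[c,-c]^j\rtimes\tau'\hookrightarrow(|\cdot|^c)^j\times\Delta[c-1,-c]^j\rtimes\tau'.$$
Column $c$ of $\tau'$ is empty, so $\tau'$ begins with $w_{c+1}$ by the previous argument. The characters $|\cdot|^y$ with $y\ge c+1$ commute with $\Delta[c-1,-c]$. Hence $\tau$ begins with $c^jw_{c+1}$. By Lemma 2(1), all segments covering any $y\ge c+1$ have $B\ge c$. ∎

### 4.3. Necessity in Theorem A(c)

The last row of column $H$ in $\widetilde{\mathcal E}$ has charge $-\epsilon$ and is preceded there by total charge $\epsilon(H+1)$. By Lemma 1(2), it absorbs $h_0$ and becomes $(H,H+1;0)$. So (F5) gives
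$$\sigma:=\pi(\Theta\mathcal E)\hookrightarrow\Delta\rtimes\tau,\qquad \Delta=\Delta[H,-H-1],\qquad \tau=\pi(\mathcal T),$$
where $\mathcal T$ is $\widetilde{\mathcal E}$ with that row deleted and the other charges kept.

Thus $\mathcal T$ has the multiplicities and active links of $\mathcal E$, with two exceptions. Its column $H$ has multiplicity $m_H-1$. And if $m_{H+1}>0$, link $H+1$ is active in exactly one of $\mathcal E$ and $\mathcal T$.

Let $\psi\in\Psi(\Theta\mathcal E)$. The covering numbers follow from (F1).

By (F2), $\Delta$ commutes with $|\cdot|^c$ for $c\ge0$, $c\ne H+1$, and with $\Delta[c,-c]$ for $c\ge H+1$. So the arguments of §4.2 apply to $\sigma$. They give (C1) for $c\ne H,H+1$, (C2) for $c\ge H+2$, and (C3) for $c\ge H+1$. Condition (C2) for $c\le H$ and condition (C3) for $c<H$ are vacuous.

For (C1) at $c=H\ge1$, note that $\tau$ begins with $H^{m_H-2}$ and that $\Delta$ supplies one more $H$. So $\sigma$ begins with $H^{m_H-1}$, as required.

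It remains to prove (C4) and (C5). Since $\sigma$ begins with $(H,\dots,-H-1)$, at least one segment enters $H+1$, by Lemma 2(2).

If link $H+1$ of $\mathcal E$ is inactive, then $\sigma$ begins with $(H+1)^{m_{H+1}}$ by (F5). So at most one of the $m_{H+1}+1$ segments covering $H+1$ enters it. This is (C4).

If the link is active, then $\sigma$ begins with $(H+1)^{m_{H+1}-1}$ by (F5). So at most two segments enter $H+1$. Moreover, link $H+1$ of $\mathcal T$ is inactive, so $\tau$ begins with $w_{H+1}$. Since $\Delta\hookrightarrow|\cdot|^H\times\Delta[H-1,-H-1]$, it follows that $\sigma$ begins with $H\,w_{H+1}$.

Apply Lemma 2(1) with $x=H$. Every segment covering some $y\ge H+2$ has $B\ge H$, and so do all but at most one of those covering $H+1$. This is (C5). Theorem A is proved. ∎

## 5. Proof of Theorem B

Only the counting of the multisets in Theorem A remains.

**Part (1).** Let $\Psi^+(\mathcal E)$ consist of the $\psi\in\Psi(\mathcal E)$ in which every segment has $B\ge0$. If $m_0=0$, then $\Psi^+(\mathcal E)=\Psi(\mathcal E)$ by (C3). Shifting therefore gives $|\Psi^+(\mathcal E)|=N^+(\mathcal E)$ in general.

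Suppose $\mathcal E=\mathcal E'\mathcal E''$ is cut between two blocks. We claim that taking unions gives a bijection
$$\Psi(\mathcal E')\times\Psi^+(\mathcal E'')\longrightarrow\Psi(\mathcal E).\tag{2}$$

If the cut is at an inactive link $c$, then (C2) says that every segment has $A<c$ or $B\ge c$.

If the cut is inside an even column $c$, then (C3) says that every segment has $A\le c$ or $B\ge c$. By (C1), each side has at most one segment other than $[c,c]$ covering $c$. So the copies of $[c,c]$ can be divided in exactly one way to make the two sides cover $c$ with multiplicities $m_c-1$ and $1$.

In either case, each remaining condition concerns only one side. This proves (2), and hence the product formula.

Now let $\mathcal E$ be one block. An element of $\Psi(\mathcal E_{\le c-1})$ extends to column $c$ in the following ways: nothing enters $c$; or $[-c,c]$ enters, which is allowed exactly when $p=0$; or a segment ending at $c-1$ is prolonged.

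There is just one distinct segment ending at $c-1$, unless $m_{c-1}>1$ and some segment enters $c-1$. In that case there are two. The number of elements in which some segment enters $c-1$ is $t_{c-1}-t_{c-2}$. This proves recursion (1).

**Part (2).** The first assertion is Theorem A(b). Suppose $m_H$ and $m_{H+1}$ are odd. The tempered word in A(b) then has even multiplicity in column $H+1$.

Its first block is the tempered form of $\Theta\mathcal B_1$, except for the multiplicity of the last column. Its second block is $\mathcal B_2$, except for the multiplicity of the first column. Its other blocks are $\mathcal B_3,\dots,\mathcal B_k$. By recursion (1), the count for a block does not depend on the multiplicities of its first and last columns. The formula follows.

**Parts (3) and (4).** Suppose link $H+1$ is inactive. An element of $\Psi(\Theta(\mathcal E_{\le H+1}))$ is an element of $\Psi(\mathcal E_{\le H})$ together with a choice of the segment entering $H+1$. This segment is $[-H-1,H+1]$ or a prolongation. Since $m_H\ge2$, the count is
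$$t_H+t_H+(t_H-t_{H-1}).$$
It does not depend on $m_{H+1}\ge0$. So $T_{H+1}=T_H=3t_H-t_{H-1}$.

If $m_{H+1}$ is even, then by (C3) every segment has $A\le H+1$ or $B\ge H+1$. By (C4), the segments with $B\ge H+1$ cover $H+1$ exactly $m_{H+1}$ times. They form an arbitrary element of $\Psi(\mathcal B_3\cdots\mathcal B_k)$. The other segments form an arbitrary element of $\Psi(\Theta(\mathcal E_{\le H}))$. This proves (3).

If $m_{H+1}$ is odd, the cut after $\mathcal B_3$ lies at a link, or inside a column, of index at least $H+2$. The proof of bijection (2) applies unchanged and gives the product formula in (4).

In every element of $\Psi(\Theta(\mathcal E_{\le H+1}))$, two distinct segments end at $H+1$: the entering one and $[H+1,H+1]$. So, if $\mathcal B_3$ reaches column $H+2$, each element has four extensions to that column. From then on the count is that of a block starting at $0$. This proves (4).

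**Part (5).** Divide $\Psi(\Theta\mathcal E)$ into three classes.

*First class: $[-H-1,H+1]$ occurs.* By (C5), no other segment has $B<H<A$. Deleting it gives a bijection with $\Psi(\mathcal E)$.

*Second class: it does not occur, but some segment $[B,H+1]$ enters $H+1$.* Take the one with least $B$ and shorten it to $[B,H]$. By (C5), the result lies in $\Psi(\mathcal E)$.

Conversely, any segment ending at $H$ in any $\psi\in\Psi(\mathcal E)$ may be prolonged. It then has least $B$, since any other segment entering $H+1$ has $B=H$ by (C3). So this class is in bijection with the pairs $(\psi,[B,H])$, where $\psi\in\Psi(\mathcal E)$ and $[B,H]$ occurs in $\psi$.

*Third class: every segment entering $H+1$ also enters $H+2$.* By (C1) and (C5), there is exactly one such segment, and it is $[H,A]$ with $A\ge H+2$. The other segments covering $H+1$ are copies of $[H+1,H+1]$. Deleting one copy gives a bijection with the elements of $\Psi(\mathcal E)$ containing a segment $[H,A]$ with $A\ge H+2$.

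By bijection (2), all three counts contain the factor $\prod_{i\ge3}N(\mathcal B_i)$. Remove it and count in $\Psi(\mathcal B_1)\times\Psi^+(\mathcal B_2)$. The first class gives $n_1n_2$.

For the second class, each $\psi$ has one or two distinct segments ending at $H$. It has two exactly when some segment enters $H$ and $[H,H]$ occurs. The first condition holds for $n_1-n_1'$ elements of $\Psi(\mathcal B_1)$. Given it, the second is automatic if $m_H>2$. If $m_H=2$, it says that nothing enters $H+1$, which holds for $n_2'$ elements of $\Psi^+(\mathcal B_2)$. So this class gives $D$.

For the third class, replace $[H,A]$ by $[H+1,A]$. This identifies the relevant elements of $\Psi^+(\mathcal B_2)$ with the elements of $\Psi(\mathcal B_2')$ in which some segment enters $H+2$. There are $n_2'-n_2''$ of these, so this class gives $U$. ∎
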